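\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{mathrsfs}
\usepackage{dsfont}
\usepackage{a4}
\usepackage{hyperref}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\coloneqq}{\mathrel{\mathop:}=}
\newcommand{\applied}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dx}{\,\mathrm{d}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathds{R}}
\newcommand{\N}{\mathds{N}}
\newcommand{\one}{\mathds{1}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\fix}{\mathrm{fix}}
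\newcommand{\cM}{\mathscr{M}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cB}{\mathscr{B}}

\begin{document}

\title[A Tauberian Remainder Theorem]{A Tauberian Remainder Theorem\\for Strong Feller Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the transition kernels of a bounded, positive, eventually strong Feller semigroup with finite-dimensional fixed space converge in total variation as fast as their time averages converge weakly. This holds for all doubling and all regularly subexponential rates, and it fails for exponential ones. For Markov semigroups, a single test function determines the leading term of the total variation distance.
\end{abstract}

\maketitle

\section{Introduction}

The distribution of a Markov process may approach equilibrium in many senses. One of the weakest is weak convergence of its time averages, and one of the strongest is convergence in total variation. Going beyond the irreducible setting of Doob's theorem \cite{doob}, Gerlach \cite{gerlach} proved that the two are equivalent for stochastically continuous, eventually strong Feller Markov semigroups. Kunze \cite{kunze} extended this Tauberian theorem to measurable sub-Markovian semigroups. Gerlach, Gl\"uck and Kunze \cite{ggk} obtained a version for bounded positive semigroups without time regularity. These results give no information about the speed of convergence.

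Rates in total variation are usually derived from Lyapunov functions or return times; see \cite{tt,dfg,cm} for upper and \cite{bm} for lower bounds. It is also known that geometric ergodicity of a Markov chain can be read off from its transition probabilities on one small set \cite{nt}, \cite[Ch 15]{mt}. Remainder estimates for scalar renewal sequences are classical \cite{rogozin,gruebel,frenk}, and they have operator versions that describe the decay of correlations of dynamical systems \cite{sarig,gouezel}.

Here we prove the Tauberian theorem with a remainder term and with no loss in the rate. Let $(T(t))_{t\geq0}$ be a bounded, positive, measurable, eventually strong Feller semigroup that is weakly ergodic, with ergodic projection $P$ of finite rank. We show that
\[ \int_t^{2t}\applied{T(s)\delta_x-P\delta_x}{f}\dx s=O\Big(\int_t^{2t}w(s)\dx s\Big) \]
holds for all points $x$ and all bounded continuous $f$ if and only if
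\[ \norm{T(t)\delta_x-P\delta_x}=O(w(t)) \]
for all $x$. The rate $w$ may be any function that decreases to zero and satisfies $w(t)=O(w(2t))$, or a regular subexponential function such as $\exp(-t^\beta)$, $0<\beta<1$, or $\exp(-t/\log t)$. In particular, weak convergence of the Ces\`aro averages at rate $t^{-\alpha}$, $0<\alpha\leq1$, implies convergence in total variation at rate $t^{-\alpha}$. We average over $[t,2t]$ because Ces\`aro averages do not detect rates beyond $1/t$.

For Markov semigroups it suffices to test with the indicator function of one compact set $K$, and we find the exact constant. Under such a hypothesis, an ergodic measure $\pi$ satisfies
\[ \norm{T(t)\delta_x-\pi}=2\,\Big(\frac{(T(t)\delta_x)(K)}{\pi(K)}-1\Big)+o(w(t)) \]
for $\pi$-typical $x$. We also show that the remainder theorem is false for every exponential rate, and for orbits whose limit has infinitely many ergodic components. Irregular rates outside Definition \ref{def:rate} are not treated.

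\medskip
Section \ref{sec:renewal} provides a Tauberian theorem for renewal sequences. In Section \ref{sec:main} we combine it with the qualitative theorem of \cite{gerlach,ggk} to obtain our main result, Theorem \ref{thm:main}, and its refinement for Markov semigroups, Theorem \ref{thm:exact}. Section \ref{sec:examples} contains the counterexamples.

\section{Rates and renewal sequences}
\label{sec:renewal}

Throughout, monotonicity is understood in the wide sense, and $C$ denotes a constant that may change from line to line.

\begin{defn}
\label{def:rate}
A \emph{rate} is a decreasing function $w:[0,\infty)\to(0,\infty)$ that tends to $0$. It is called \emph{doubling} if $w(t)=O(w(2t))$, and \emph{regularly subexponential} if, as $t\to\infty$,
\begin{enumerate}[(a)]
\item $w(t+1)/w(t)\to1$,
\item $\int_0^t w(s)w(t-s)\dx s=O(w(t))$ and
\item $\inf_{0\leq s<t}\frac1{t-s}\int_s^\infty w=O(w(t))$.
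\end{enumerate}
A rate of either kind is called \emph{admissible}.
\end{defn}

\begin{rem}
Polynomial and logarithmic rates are doubling. Now let $w=e^{-\phi}$ be a rate such that, for large $t$, $\phi'(t)$ decreases to $0$, $t\phi'(t)$ increases to $\infty$ and $\exp(t\phi'(t)-\phi(t))$ is integrable. Then (a) is clear. As in \cite{klueppelberg}, (b) follows from $w(t-s)\leq w(t)\exp(s\phi'(s))$ for large $s\leq t/2$. For $l\coloneqq1/\phi'(t)\leq t/2$ we have $w(t-l)\leq e^2w(t)$, and $w(s)\leq w(t)(s/t)^{-t/l}$ for $s\geq t$. Hence $\int_{t-l}^\infty w\leq(e^2+2)\,l\,w(t)$, which is (c). This covers the rates that are given for large $t$ by
\begin{gather*}
\exp(-(\log t)^\beta)\quad(\beta>1),\qquad t^\gamma\exp(-ct^\beta)\quad(0<\beta<1,\ c>0,\ \gamma\in\R),\\
\exp(-t/(\log t)^\beta)\quad(\beta>0).
\end{gather*}
\end{rem}

For every admissible rate there is a constant $\kappa\geq1$ such that
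\begin{equation}\label{eq:shift}
\limsup_{t\to\infty}\frac{w(t-L)}{w(t)}\leq\kappa\quad\text{for all }L\geq0.
\end{equation}
Sequences are indexed by $\N_0$, and we also write $w$ for the sequence $w_n\coloneqq w(n)$. We denote convolution by $*$ and its unit by $\iota=(1,0,0,\dots)$. The \emph{tail} of $x\in\ell^1$ is $\bar x_n\coloneqq\sum_{k>n}x_k$. For $x,y\in\ell^1$ one has
\begin{equation}\label{eq:tail}
\overline{x*y}=\bar x*y+\Big(\sum_k x_k\Big)\bar y.
\end{equation}
If $w$ is regularly subexponential, then $w$ is integrable by (b), and comparing sums with integrals gives $w*w=O(w)$.

\begin{lemma}
\label{lem:conv}
Let $w$ be admissible and $a\in\ell^1_+$.
\begin{enumerate}[(a)]
\item If $\bar a=O(w)$, then $a*w=O(w)$.
\item If $\bar a=o(w)$, or if $a$ is decreasing and $\bar a=O(w)$, then $a=o(w)$ and
\[ \lim_{A\to\infty}\limsup_{n\to\infty}\frac1{w_n}\sum_{k=A}^na_kw_{n-k}=0. \]
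\end{enumerate}
\end{lemma}
\begin{proof}
We have $a_n\leq\bar a_{n-1}$, and $a_n\leq\bar a_{n-L}/L$ for $1\leq L\leq n$ if $a$ is decreasing. By \eqref{eq:shift}, this gives $a=O(w)$ in (a) and $a=o(w)$ in (b). If $w$ is regularly subexponential, the remaining assertions follow from $w*w=O(w)$.

Let $w$ be doubling. Then
\[ \sum_{A\leq k\leq n/2}a_kw_{n-k}\leq Cw_n\sum_{k\geq A}a_k
\quad\text{and}\quad
\sum_{n/2<k\leq n}a_kw_{n-k}\leq w_0\bar a_{\lfloor n/2\rfloor}. \]
This proves (a) and the first case of (b). In the second case, the choice $L=\lceil n/2\rceil$ gives $a_n=O(w_n/n)$. The sum over $n/2<k\leq n$ is then at most $Cw_n\frac1n\sum_{j\leq n}w_j=o(w_n)$.
\end{proof}

For the rest of this section, let $u$ be a \emph{renewal sequence with positive limit}. By this we mean that $u=\iota+p*u$ for a sequence $p\geq0$ with $p_0=0$, and that $u_n\to u_\infty\in(0,\infty)$. The generating functions satisfy $\hat u(z)(1-\hat p(z))=1$ for $\abs z<1$. Letting $z\uparrow1$, we find $\sum p_n=1$ and $\sum\bar p_n=1/u_\infty$. Put
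\begin{equation}\label{eq:qrd}
q\coloneqq u_\infty\bar p,\qquad r\coloneqq\bar q,\qquad d\coloneqq u/u_\infty-1.
\end{equation}
Then $q$ is a decreasing probability sequence. Since $u*\bar p$ is the constant sequence $1$,
\begin{equation}\label{eq:dq}
d*q=r.
\end{equation}
If $\abs z\leq1$ and $\hat p(z)=1$, then $z^n=1$ whenever $p_n>0$, and hence whenever $u_n>0$. This forces $z=1$. As $(1-z)\hat q(z)=u_\infty(1-\hat p(z))$ and $\hat q(1)=1$, the function $\hat q$ has no zero in the closed unit disc. By Wiener's lemma there is $b\in\ell^1$ with $b*q=\iota$.

The next estimate is of a classical type, as is its derivation from Wiener's lemma; see \cite{rogozin,gruebel,frenk}. We include a proof because we need it for arbitrary admissible rates.

\begin{prop}
\label{prop:abel}
If $w$ is admissible and $r=O(w)$, then $d=r+o(w)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:conv}, $q=o(w)$. Thus $r_{n-k}-r_n=o(w_n)$ for fixed $k$. The sequence $y\coloneqq r-r*q$ satisfies
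\[ y_n=r_nr_{A-1}+\sum_{k<A}q_k(r_n-r_{n-k})-\sum_{k=A}^nq_kr_{n-k}\qquad(n\geq A\geq1), \]
so $y=o(w)$ by the same lemma. For $x\coloneqq d-r$ we have $x*q=y$ by \eqref{eq:dq}.

Let $b'$ be the truncation of $b$ to $\{0,\dots,L\}$, where $L$ is so large that $c\coloneqq\iota-b'*q$ satisfies $\norm c_1\leq1/(4\kappa)$. Then
\[ x=b'*y+c*x\qquad\text{and}\qquad b'*y=o(w). \]
For $k>L$ we have $\abs{c_k}\leq\norm b_1q_{k-L}$. Hence Lemma \ref{lem:conv} and \eqref{eq:shift} give $c=o(w)$ and
\[ \limsup_{n\to\infty}\frac{(\abs c*w)_n}{w_n}\leq\kappa\norm c_1\leq\frac14. \]
With $X_n\coloneqq\max_{k\leq n}\abs{x_k}/w_k$ we obtain $\abs{x_n}/w_n\leq1+X_n/2$ for large $n$. So $(X_n)$ is bounded and $\lambda\coloneqq\limsup\abs{x_n}/w_n$ is finite. Since $c=o(w)$, finitely many terms of $x$ contribute only $o(w)$ to $c*x$. It follows that $\lambda\leq\lambda/4$, i.e.\ $\lambda=0$.
\end{proof}

We say that a sequence $x$ is \emph{$O(w)$ in mean} if, for some fixed $m\in\N_0$,
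\[ \sum_{n=N}^{2N-1}x_{n+m}=O\Big(\sum_{n=N}^{2N-1}w_n\Big)\qquad(N\to\infty). \]
Note that cancellation is allowed in the sum on the left.

\begin{thm}
\label{thm:renewal}
Let $w$ be admissible and let $u-u_\infty$ be $O(w)$ in mean.
\begin{enumerate}[(a)]
\item We have $r=O(w)$ and $d=O(w)$.
\item If $a\in\ell^1_+$ and $a*u-\norm a_1u_\infty$ is $O(w)$ in mean, then $\bar a=O(w)$.
\end{enumerate}
\end{thm}
\begin{proof}
In (a) it suffices to estimate $r$, by Proposition \ref{prop:abel}. The assumption of (b) says that $d^a\coloneqq a*d-\bar a$ is $O(w)$ in mean.

\emph{Doubling rates.} Choose $\gamma>0$ such that $w(s)\leq C\big(\frac{1+t}{1+s}\big)^\gamma w(t)$ for $s\leq t$. For a null sequence $x\geq0$, $x\neq0$, define
\[ x^\sharp(t)\coloneqq\sup_{n\geq0}\,x_n\min\Big\{1,\Big(\frac{1+n}{1+t}\Big)^\gamma\Big\}. \]
This is a doubling rate that dominates $x$. The operation $\sharp$ is monotone and sublinear, $(x^\sharp)^\sharp=x^\sharp$ and $w^\sharp\leq Cw$. Therefore
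\begin{equation}\label{eq:absorb}
x\leq Cw+o(x^\sharp)\quad\text{implies}\quad x=O(w).
\end{equation}
Indeed, after enlarging $C$ we have $x_n\leq Cw_n+\frac12x^\sharp_n$ for all $n$, and applying $\sharp$ gives $x^\sharp\leq Cw+\frac12x^\sharp$.

For (a) we may assume $r\neq0$. Proposition \ref{prop:abel}, applied with the rate $r^\sharp$, shows that $d=r+o(r^\sharp)$. Hence
\[ Nr_{2N+m}\leq\sum_{n=N}^{2N-1}r_{n+m}\leq CNw_N+o(Nr^\sharp_N). \]
As $r$ is decreasing and $w$ and $r^\sharp$ are doubling, $r\leq Cw+o(r^\sharp)$. Now \eqref{eq:absorb} proves (a).

For (b) we may assume $\bar a\neq0$. Splitting $a$ at the index $N/2$ and using $d=O(w)$, we get
\begin{align*}
\sum_{n=N}^{2N-1}\abs{(a*d)_{n+m}}
&\leq N\norm a_1\sup_{j\geq N/2}\abs{d_j}+\bar a_{\lfloor N/2\rfloor}\sum_{j<2N+m}\abs{d_j}\\
&\leq CNw_N+o(N\bar a^\sharp_N).
\end{align*}
Since $\bar a=a*d-d^a$ is decreasing, we conclude as before that $\bar a\leq Cw+o(\bar a^\sharp)$, and hence $\bar a=O(w)$.

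\emph{Regularly subexponential rates.} The function
\[ \tilde w(t)\coloneqq\int_0^12sw(st)\dx s=\frac2{t^2}\int_0^tsw(s)\dx s \]
is an integrable doubling rate that dominates $w$. By the first part, $r$ and $d$ are summable, and so are $\bar a$ and $d^a$ in the situation of (b). We may therefore add up the assumed estimates over dyadic blocks and obtain
\[ \bar d=O(\bar w)\qquad\text{and, in (b),}\qquad\overline{d^a}=O(\bar w). \]
We use three properties of $\bar w$. First, $w=o(\bar w)$ by Definition \ref{def:rate}(a). Second, $\bar w*w=O(\bar w)$ by \eqref{eq:tail}. Third, Definition \ref{def:rate}(c) and \eqref{eq:shift} provide for every $n\geq1$ an integer $0\leq j<n$ with $\bar w_j\leq C(n-j)w_n$. For decreasing $x\in\ell^1_+$ we have $(n-j)x_n\leq\bar x_j$, and thus
\begin{equation}\label{eq:density}
\frac{x_n}{w_n}\leq C\max_{j<n}\frac{\bar x_j}{\bar w_j}\qquad(n\geq1).
\end{equation}

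By \eqref{eq:dq} and \eqref{eq:tail}, $\bar r\leq C(\bar w*q+r)$. Let $R_n\coloneqq\max_{k\leq n}r_k/w_k$. Given $L\in\N$, choose $A\geq L$ such that $w_{k-L}\leq2w_k$ and $w_k\leq\bar w_k/L$ for $k\geq A$. For $A\leq k\leq n$ we then have
\[ q_k\leq\frac{r_{k-L}}L\leq\frac{2R_n}Lw_k\qquad\text{and}\qquad r_k\leq\frac{R_n}L\bar w_k. \]
Consequently,
\[ \bar r_j\leq\Big(C_L+\frac CLR_n\Big)\bar w_j\qquad(j\leq n), \]
where $C_L$ accounts for the indices below $A$ and does not depend on $n$, while $C$ depends on neither $n$ nor $L$. For sufficiently large $L$, \eqref{eq:density} yields $r_n/w_n\leq C+R_n/2$ for all $n$. So $(R_n)$ is bounded, which proves (a).

Finally, $d^a=a*u/u_\infty-\norm a_1$, and convolution with $q$ gives $d^a*q=\norm a_1r-\bar a$. Since $q$ and $r$ are $O(w)$, it follows from \eqref{eq:tail} that the tail of $\bar a$ is $O(\bar w)$. Now (b) follows from \eqref{eq:density}.
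\end{proof}

\section{Rates of convergence of ergodic strong Feller semigroups}
\label{sec:main}

Let $\Omega$ be a Polish space with Borel $\sigma$-algebra $\cB(\Omega)$. We write $\cM(\Omega)$ for the signed measures with the total variation norm, and $B_b(\Omega)$ and $C_b(\Omega)$ for the bounded measurable and the bounded continuous functions.

Throughout, $\cT=(T(t))_{t\geq0}$ is a semigroup of positive operators on $\cM(\Omega)$ with $T(0)=I$ and $M\coloneqq\sup_t\norm{T(t)}<\infty$. We assume that $(t,x)\mapsto(T(t)\delta_x)(A)$ is measurable and that
\[ (T(t)\mu)(A)=\int_\Omega(T(t)\delta_x)(A)\dx\mu(x) \]
for all $A\in\cB(\Omega)$ and $\mu\in\cM(\Omega)$. The adjoint of $T(t)$ on $B_b(\Omega)$ is denoted by $T'(t)$. We call $\cT$ \emph{Markovian} if $T'(t)\one=\one$ for all $t$, and $T(t)$ \emph{strong Feller} if $T'(t)B_b(\Omega)\subset C_b(\Omega)$. Every stochastically continuous Markovian semigroup satisfies our assumptions.

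The semigroup is \emph{weakly ergodic} if the averages $A_t\mu\coloneqq\frac1t\int_0^tT(s)\mu\dx s$ converge in the $\sigma(\cM(\Omega),C_b(\Omega))$-topology for every $\mu$. It is \emph{stable} if $P\mu\coloneqq\lim_{t\to\infty}T(t)\mu$ exists in norm for every $\mu$. Our starting point is the qualitative Tauberian theorem.

\begin{thm}[Gerlach; Gerlach, Gl\"uck and Kunze]
\label{thm:qual}
If $\cT$ is weakly ergodic and $T(t_0)$ is strong Feller for some $t_0>0$, then $\cT$ is stable.
\end{thm}
\begin{proof}
By \cite[Thm 4.1 and Prop 5.1]{ggk}, a semigroup as above that contains a strong Feller operator is stable if and only if its fixed space $\fix(\cT)$ separates the invariant functions in $B_b(\Omega)$. Let $f$ be invariant, hence continuous, and let $f(x)\neq0$. The weak limit $\zeta$ of $A_t\delta_x$ satisfies $\applied\zeta f=f(x)$. For $s\geq t_0$ the operator $T(s)$ is $\sigma(\cM(\Omega),C_b(\Omega))$-continuous and $\norm{(T(s)-I)A_t}\to0$. So $T(s)\zeta=\zeta$ for all $s\geq t_0$, and therefore $\zeta\in\fix(\cT)$.
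\end{proof}

Let $\cT$ be stable. Then $P$ is a positive projection onto $\fix(\cT)$, it is given by the kernel $(P\delta_x)(A)$, and $T(t)P=PT(t)=P$. In particular,
\begin{equation}\label{eq:mono}
\norm{T(t)\mu-P\mu}\leq M\norm{T(s)\mu-P\mu}\qquad(s\leq t).
\end{equation}

\begin{defn}
Let $\cT$ be stable and let $w$ be a rate.
\begin{enumerate}[(a)]
\item A measure $\mu$ has \emph{mean rate $w$ for $f\in B_b(\Omega)$} if
\[ \int_t^{2t}\applied{T(s)\mu-P\mu}f\dx s=O\Big(\int_t^{2t}w(s)\dx s\Big)\qquad(t\to\infty). \]
It has \emph{weak mean rate $w$} if this holds for every $f\in C_b(\Omega)$.
\item An invariant probability measure $\pi$ is \emph{ergodic} if every invariant measure between $0$ and $\pi$ is a multiple of $\pi$.
\item A measure $\mu\geq0$ is \emph{of finite type} if $P\mu$ is a finite, possibly empty, sum of positive multiples of ergodic measures.
\end{enumerate}
\end{defn}

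If $\fix(\cT)$ is finite-dimensional, then every $\mu\geq0$ is of finite type. This follows from Minkowski's theorem, applied to the compact convex set of invariant probability measures.

Let $\pi$ be ergodic and $h(x)\coloneqq\norm{P\delta_x}$. For $A\in\cB(\Omega)$ the measure $P(\one_A\pi)$ is invariant and dominated by $\pi$, so it equals $(\int_Ah\dx\pi)\,\pi$. As $\cB(\Omega)$ is countably generated, $P\delta_x=h(x)\pi$ for $\pi$-almost all $x$. Since $\int h\dx\pi=1$, the Borel set
\[ E_\pi\coloneqq\{x\in\Omega: h(x)>0\text{ and }P\delta_x=h(x)\pi\} \]
has positive $\pi$-measure, and it is a null set for every other ergodic measure. We call a Borel set $K\subset E_\pi$ \emph{$\pi$-uniform} if
\[ \pi(K)>0,\qquad\inf_Kh>0\qquad\text{and}\qquad\lim_{t\to\infty}\sup_{x\in K}\norm{T(t)\delta_x-P\delta_x}=0. \]
Such sets exist by Egorov's theorem and \eqref{eq:mono}.

The proof of the next lemma is the standard construction of small sets, cf.\ \cite[Thm 5.2.1]{mt}. What matters here is that the minorizing measure can be placed on a prescribed set.

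\begin{lemma}
\label{lem:small}
Let $\cT$ be stable, $\pi$ ergodic, $K$ a $\pi$-uniform set and $G\subset E_\pi$ a Borel set with $\pi(G)>0$. Then there are $t_1>0$ and a measure $0\leq\nu\leq\one_G\pi$ with $P\nu\neq0$ such that $T(t)\delta_x\geq\nu$ for all $x\in K$ and $t\geq t_1$.
\end{lemma}
\begin{proof}
Choose $\eps>0$ such that $H\coloneqq G\cap\{h\geq2\eps\}$ has positive measure. Let $k_n(x,\cdot)$ be a jointly measurable density of the $\pi$-absolutely continuous part of $T(n)\delta_x$. For $x\in H$ it converges to the constant $h(x)$ in $L^1(\pi)$. Hence we can fix $n$ such that
\[ R\coloneqq\{(x,y)\in H\times H:k_n(x,y)\geq\eps\} \]
has $\pi\otimes\pi$-measure greater than $\pi(H)^2/2$. The triples $(x,y,z)$ with $(x,y)\in R$ and $(y,z)\in R$ then form a set of positive measure.

Take a refining sequence of finite partitions that generates $\cB(\Omega)$. By martingale convergence, almost every point of $R$ is a density point of $R$ with respect to the product partitions. So there are cells $X,Y,Z$ of positive measure such that $R$ fills more than three quarters of both $X\times Y$ and $Y\times Z$. Therefore
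\begin{align*}
X_0&\coloneqq\big\{x\in X:\pi(\{y\in Y:(x,y)\in R\})>\tfrac34\pi(Y)\big\},\\
Z_0&\coloneqq\big\{z\in Z:\pi(\{y\in Y:(y,z)\in R\})>\tfrac34\pi(Y)\big\}
\end{align*}
are subsets of $H$ of positive measure, and $T(2n)\delta_x\geq\frac12\eps^2\pi(Y)\one_{Z_0}\pi$ for $x\in X_0$. Finally, $(T(t)\delta_x)(X_0)\to h(x)\pi(X_0)$ uniformly on $K$. Thus a small multiple $\nu$ of $\one_{Z_0}\pi$ has the required properties; note that $\norm{P\nu}=\int h\dx\nu>0$.
\end{proof}

A minorization of $T^m$ is usually turned into a renewal structure for the powers of $T^m$, see \cite{nummelin}. Our hypothesis concerns sums over all powers of $T$, so we need a renewal structure for $T$ itself. We obtain it from an operator version of the familiar positivity argument for difference equations with a small delayed term.

\begin{lemma}
\label{lem:delay}
Let $T$ and $B$ be positive operators on $\cM(\Omega)$ with $B\leq2^{-m}T^m$ for some $m\in\N$. Define $Q_n\coloneqq0$ for $n<0$, $Q_0\coloneqq I$ and $Q_n\coloneqq TQ_{n-1}-BQ_{n-m}$ for $n\geq1$. Then, for all $n\geq0$,
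\[ 0\leq Q_n\leq T^n,\qquad TQ_n\leq2Q_{n+1},\qquad Q_nT\leq2Q_{n+1} \]
and
\begin{equation}\label{eq:duhamel}
T^n=Q_n+\sum_{k=0}^nT^{n-k}BQ_{k-m}.
\end{equation}
\end{lemma}
\begin{proof}
We show by induction that $Q_n\geq\frac12TQ_{n-1}\geq0$. This is clear for $n<m$. For $n\geq m$ the induction hypothesis gives $T^{m-1}Q_{n-m}\leq2^{m-1}Q_{n-1}$. Hence
\[ BQ_{n-m}\leq2^{-m}T^mQ_{n-m}\leq\tfrac12TQ_{n-1}, \]
which completes the induction.

The formal power series $\sum z^nQ_n$ is the two-sided inverse of $I-zT+z^mB$. So also $Q_n=Q_{n-1}T-Q_{n-m}B$ for $n\geq1$, and the same induction gives $Q_n\geq\frac12Q_{n-1}T$. Formula \eqref{eq:duhamel} follows by iterating the recursion, and it implies $Q_n\leq T^n$.
\end{proof}

The following proposition is the core of the argument. It involves only finitely many test functions and does not use the strong Feller property.

\begin{prop}
\label{prop:core}
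Let $\cT$ be stable and $w$ admissible. Let $\mu\geq0$ be such that $P\mu$ is a linear combination of distinct ergodic measures $\pi_1,\dots,\pi_l$, and let $K_i$ be $\pi_i$-uniform. Assume that
\begin{enumerate}[(a)]
\item $\mu$ has mean rate $w$ for $\one,\one_{K_1},\dots,\one_{K_l}$, and
\item for each $i$, $\delta_x$ has mean rate $w$ for $\one$ and $\one_{K_i}$ for all $x$ in a Borel set $G_i\subset E_{\pi_i}$ with $\pi_i(G_i)>0$.
\end{enumerate}
Then $\norm{T(t)\mu-P\mu}=O(w(t))$.
\end{prop}
\begin{proof}
\emph{Step 1: Discretization.} Put $T\coloneqq T(1)$, $K_0\coloneqq\Omega$ and $g_i\coloneqq\int_0^1T'(s)\one_{K_i}\dx s$ for $0\leq i\leq l$. For every measure $\rho$,
\begin{equation}\label{eq:discrete}
\sum_{n=N}^{2N-1}\applied{T^n\rho-P\rho}{g_i}=\int_N^{2N}\applied{T(s)\rho-P\rho}{\one_{K_i}}\dx s.
\end{equation}
From now on, $1\leq i,j\leq l$. After shrinking $G_i$ we may assume that the estimates in (b) hold at all times $N\in\N$ with one constant for all $x\in G_i$. Let $\nu_i$ be the measure that Lemma \ref{lem:small} provides for $K_i$ and $G_i$. By \eqref{eq:discrete}, by (a) and by integration of (b) with respect to $\nu_i$, the sequences
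\begin{equation}\label{eq:three}
\applied{T^n\nu_i-P\nu_i}{g_i},\qquad\applied{T^n\nu_i-P\nu_i}{g_0},\qquad\applied{T^n\mu-P\mu}{g_i}
\end{equation}
are $O(w)$ in mean.

Fix a sufficiently large $m\in\N$. For all $\rho\geq0$, $s\in[0,1]$ and all $i$ we have
\[ T^m\rho=T(m-s)T(s)\rho\geq(T(s)\rho)(K_i)\,\nu_i. \]
Integration over $s$ gives $T^m\rho\geq\applied\rho{g_i}\nu_i$. After replacing $\nu_i$ by $2^{-m}\nu_i/l$, the operator $B\rho\coloneqq\sum_i\applied\rho{g_i}\nu_i$ satisfies $B\leq2^{-m}T^m$. Let $Q_n$ be as in Lemma \ref{lem:delay}. For $\rho\geq0$ put $a^i_n(\rho)\coloneqq\applied{Q_{n-m}\rho}{g_i}\geq0$. Then \eqref{eq:duhamel} reads
\begin{equation}\label{eq:entrance}
T^n\rho=Q_n\rho+\sum_{i=1}^l\sum_{k=0}^na^i_k(\rho)\,T^{n-k}\nu_i.
\end{equation}

\emph{Step 2: Renewal sequences.} Define $u^i_0\coloneqq1$, $u^i_n\coloneqq0$ for $0<n<m$, and $u^i_n\coloneqq\applied{T^{n-m}\nu_i}{g_i}$ for $n\geq m$. As $P\nu_i$ is a positive multiple of $\pi_i$, this sequence converges to $u^i_\infty=\applied{P\nu_i}{g_i}>0$. For $j\neq i$ we have $Q_n\nu_j\leq T^n\nu_j\leq\pi_j$ and $\applied{\pi_j}{g_i}=\pi_j(K_i)=0$. In particular, $a^i(\nu_j)=0$. Pairing \eqref{eq:entrance} with $g_i$, we therefore obtain
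\begin{equation}\label{eq:delayed}
\applied{T^{n-m}\rho}{g_i}=(a^i(\rho)*u^i)_n\qquad(n\geq m).
\end{equation}
For $\rho=\nu_i$ this shows that $u^i=\iota+p^i*u^i$ with $p^i\coloneqq a^i(\nu_i)$. So $u^i$ is a renewal sequence with positive limit. Moreover, \eqref{eq:entrance} for $\rho=\nu_i$ is a renewal equation whose solution is
\begin{equation}\label{eq:exit}
T^n\nu_i=\sum_{k=0}^nu^i_{n-k}\,Q_k\nu_i.
\end{equation}

Put $a^i\coloneqq a^i(\mu)$ and $b^i_n\coloneqq\applied{Q_n\nu_i}{g_0}$. By \eqref{eq:delayed} and \eqref{eq:exit},
\[ (a^i*u^i)_{n+m}=\applied{T^n\mu}{g_i}\qquad\text{and}\qquad(b^i*u^i)_n=\applied{T^n\nu_i}{g_0}. \]
These sequences are bounded and $u^i_\infty>0$. Hence $a^i$ and $b^i$ are summable, and the limits are $\norm{a^i}_1u^i_\infty=\applied{P\mu}{g_i}$ and $\norm{b^i}_1u^i_\infty=\applied{P\nu_i}{g_0}$. In view of \eqref{eq:three}, Theorem \ref{thm:renewal} now shows that $u^i-u^i_\infty$ and the tails of $a^i$ and $b^i$ are $O(w)$.

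\emph{Step 3: A one-sided estimate.} For $\rho\geq0$ we have $\norm{T\rho}\leq M\int_0^1\norm{T(s)\rho}\dx s=M\applied\rho{g_0}$. So $\norm{TQ_k\nu_i}\leq Mb^i_k$. Applying $T$ to \eqref{eq:exit} and passing to the limit, we find $P\nu_i=u^i_\infty\sum_kTQ_k\nu_i$. By Lemma \ref{lem:conv}(a),
\[ \norm{T^{n+1}\nu_i-P\nu_i}\leq M\big(\abs{u^i-u^i_\infty}*b^i\big)_n+Mu^i_\infty\sum_{k>n}b^i_k=O(w_n). \]
We insert this into \eqref{eq:entrance} and use Lemma \ref{lem:conv}(a) again. This gives
\[ T^n\mu=Q_n\mu+\sum_i\norm{a^i}_1P\nu_i+O(w_n) \]
in norm. The sum on the right equals $P\mu$, because both measures are linear combinations of the $\pi_i$ and they agree on every $g_j$. Applying $T(s)$ with $0\leq s<1$ and using \eqref{eq:shift}, we conclude that $T(t)\mu-P\mu$ is the sum of a positive measure and a measure of norm $O(w(t))$. If $l=0$, this conclusion is trivial.

\emph{Step 4: Conclusion.} By Step 3, the function $y(t)\coloneqq\norm{T(t)\mu-P\mu}$ satisfies
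\[ y(t)\leq\applied{T(t)\mu-P\mu}\one+Cw(t). \]
Thus (a) yields $\int_t^{2t}y\leq C\int_t^{2t}w$ for $t\geq1$. If $w$ is doubling, then \eqref{eq:mono} gives
\[ y(2t)\leq\frac Mt\int_t^{2t}y\leq Cw(2t). \]
If $w$ is regularly subexponential, then summation over dyadic intervals gives $\int_s^\infty y\leq C\int_s^\infty w$ for all $s\geq0$. By \eqref{eq:mono}, $y(t)\leq\frac C{t-s}\int_s^\infty w$ for all $s<t$, and Definition \ref{def:rate}(c) completes the proof.
\end{proof}

We can now state and prove the main result.

\begin{thm}
\label{thm:main}
Let $\cT$ be weakly ergodic, let $T(t_0)$ be strong Feller for some $t_0>0$ and let $w$ be an admissible rate. Let $\mu\geq0$ be of finite type and assume that $\delta_x$ has weak mean rate $w$ for $P\mu$-almost all $x$. Then $\mu$ has weak mean rate $w$ if and only if
\[ \norm{T(t)\mu-P\mu}=O(w(t))\qquad(t\to\infty). \]
\end{thm}
\begin{proof}
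The semigroup is stable by Theorem \ref{thm:qual}, and the norm estimate clearly implies the mean rate. For the converse, note that $C_b(\Omega)$ is norming for $\cM(\Omega)$. By the uniform boundedness principle, a measure with weak mean rate $w$ therefore has mean rate $w$ for every $f\in B_b(\Omega)$. Hence Proposition \ref{prop:core} applies, with arbitrary uniform sets for the ergodic components of $P\mu$.
\end{proof}

\begin{cor}
\label{cor:main}
Let $\cT$ be weakly ergodic with $\dim\fix(\cT)<\infty$, let $T(t_0)$ be strong Feller for some $t_0>0$ and let $w$ be admissible. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $\delta_x$ has weak mean rate $w$ for all $x\in\Omega$.
\item $\norm{T(t)\delta_x-P\delta_x}=O(w(t))$ for all $x\in\Omega$.
\end{enumerate}
If $w$ is doubling, then both follow from
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $\applied{A_t\delta_x-P\delta_x}f=O(w(t))$ for all $x\in\Omega$ and $f\in C_b(\Omega)$.
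\end{enumerate}
If, in addition, $\int_0^tw=O(tw(t))$, then all three assertions are equivalent.
\end{cor}
\begin{proof}
The first claim is a special case of Theorem \ref{thm:main}. The second follows from $\int_t^{2t}T(s)\dx s=2tA_{2t}-tA_t$, and the third by integrating (ii).
\end{proof}

For Markovian semigroups the test function $\one$ carries no information, and the renewal structure also yields the leading term of the remainder. The second formula in \eqref{eq:exact} below is a counterpart of the correlation expansions in \cite{sarig,gouezel}, which are derived from assumptions on return times.

\begin{thm}
\label{thm:exact}
Let $\cT$ be Markovian and weakly ergodic, let $T(t_0)$ be strong Feller for some $t_0>0$ and let $w$ be admissible. Let $\pi$ be ergodic and $K\subset\supp\pi$ compact with $\pi(K)>0$. Assume that $\delta_x$ has mean rate $w$ for $\one_K$ for all $x$ in a set of positive $\pi$-measure.
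\begin{enumerate}[(a)]
\item If a probability measure $\mu$ with $P\mu=\pi$ has mean rate $w$ for $\one_K$, then $\norm{T(t)\mu-\pi}=O(w(t))$.
\item There is a decreasing function $r\geq0$ with $r=O(w)$ such that, for every compact $L\subset\Omega$,
\begin{equation}\label{eq:exact}
\begin{aligned}
\norm{T(t)\delta_x-\pi}&=2r(t)+o(w(t)),\\
(T(t)\delta_x)(L)&=(1+r(t))\,\pi(L)+o(w(t)).
\end{aligned}
\end{equation}
Here the errors, divided by $w(t)$, tend to $0$ in $\pi$-measure as functions of $x$. If $w$ is doubling, they tend to $0$ for $\pi$-almost all $x$.
\end{enumerate}
\end{thm}
\begin{proof}
We have $h=\one$, and $x\mapsto(P\delta_x)(A)$ is continuous because $P=PT(t_0)$. So $E_\pi$ is closed and of full measure, and it contains $\supp\pi$. The functions $\psi_n(x)\coloneqq\norm{T(n)\delta_x-P\delta_x}$ decrease to $0$, and
\[ \norm{T(t)\delta_x-P\delta_x}\leq(T'(t_0)\psi_n)(x)\qquad(t\geq n+t_0). \]
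By Dini's theorem, $T(t)\delta_x\to\pi$ uniformly on compact subsets of $\supp\pi$. In particular, $K$ is $\pi$-uniform, and (a) follows from Proposition \ref{prop:core}.

For (b) we use the objects from the proof of that proposition for $\mu=\pi$ and $l=1$, and we omit the index $i$. Let $q,r,d$ be as in \eqref{eq:qrd} and put $r(t)\coloneqq r_{\lfloor t\rfloor}$. By Section \ref{sec:renewal},
\[ r=O(w),\qquad q=o(w)\qquad\text{and}\qquad d=r+o(w). \]
Write $\nu=c\nu_0$ with a probability measure $\nu_0$, so that $u_\infty=c\,\pi(K)$. Let $\rho$ be a probability measure with $P\rho=\pi$. By \eqref{eq:delayed}, $\alpha\coloneqq c\,a(\rho)$ is a probability sequence. Formula \eqref{eq:entrance} and a comparison of masses give
\begin{equation}\label{eq:prob}
T^n\rho=Q_n\rho+\sum_{k=0}^n\alpha_kT^{n-k}\nu_0\qquad\text{and}\qquad\norm{Q_n\rho}=\bar\alpha_n.
\end{equation}

We first prove \eqref{eq:exact} with $\nu_0$ in place of $\delta_x$. For $\rho=\nu_0$ we have $\alpha=p$. So $\eta_k\coloneqq u_\infty Q_k\nu_0$ has mass $q_k$, and $\sigma_n\coloneqq\sum_{k>n}\eta_k$ has mass $r_n$. By \eqref{eq:exit}, $\sum_k\eta_k=\pi$ and
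\begin{equation}\label{eq:zeta}
\zeta_n\coloneqq T^n\nu_0-\pi=\sum_{k=0}^nd_{n-k}\eta_k-\sigma_n=r_n\pi-\sigma_n+o(w_n).
\end{equation}
For the last equality, split the sum at $k=A$, use $d_{n-k}=r_n+o(w_n)$ for $k<A$, and apply Lemma \ref{lem:conv}(b) to $q$.

Let $L$ be compact. We claim that $(T(s)\sigma_n)(L)=o(w_n)$ uniformly in $s\in[0,1]$. Since $T(s)\sigma_n\leq\pi$, we may assume $L\subset\supp\pi$. By uniform convergence on $L$, there is $j\in\N$ with $T'(j-s)g\geq\frac12\pi(K)\one_L$ for all $s\in[0,1]$. Lemma \ref{lem:delay} gives $T^j\sigma_n\leq2^j\sigma_{n+j}\leq2^j\sigma_n$. Hence
\[ \tfrac12\pi(K)\,(T(s)\sigma_n)(L)\leq\applied{T^j\sigma_n}g\leq2^j\applied{\sigma_n}g=\frac{2^j}c\,q_{n+m}=o(w_n), \]
as claimed. Applying $T(s)$ to \eqref{eq:zeta}, we obtain the second formula in \eqref{eq:exact} for $\nu_0$, and
\[ 2r(t)\pi(L)+o(w(t))\leq\norm{T(t)\nu_0-\pi}\leq2r(t)+o(w(t)). \]
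Since $\pi(L)$ can be arbitrarily close to $1$ and $r=O(w)$, the first formula follows as well.

As the operators $T(s)$ are contractions, it remains to show that $\norm{T^n\delta_x-T^n\nu_0}$ is $o(w_n)$ in the asserted sense. By \eqref{eq:prob},
\[ \norm{T^n\rho-T^n\nu_0}\leq\Delta_n(\rho)\coloneqq2\bar\alpha_n+\sum_{k=0}^n\alpha_k\norm{\zeta_{n-k}-\zeta_n}. \]
By \eqref{eq:zeta}, $\norm{\zeta_{n-k}-\zeta_n}$ is at most $Cw_{n-k}$, and it is $o(w_n)$ for fixed $k$. So Lemma \ref{lem:conv}(b) shows that
\begin{equation}\label{eq:Delta}
\norm{Q_n\rho}=o(w_n)\quad\text{implies}\quad\Delta_n(\rho)=o(w_n).
\end{equation}
For $\rho_j\coloneqq T^j\nu_0$, Lemma \ref{lem:delay} gives $\norm{Q_n\rho_j}\leq2^j\norm{Q_{n+j}\nu_0}\leq2^jq_n/u_\infty$. Therefore
\[ \int\Delta_n(\delta_x)\dx\rho_j(x)=\Delta_n(\rho_j)=o(w_n). \]
Since $\norm{\rho_j-\pi}\to0$, it follows that $\Delta_n(\delta_x)/w_n\to0$ in $\pi$-measure.

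If $w$ is doubling, then $q_n=O(w_n/n)$. So $\sum_k\norm{Q_{2^k}\delta_x}/w_{2^k}$ is $\rho_j$-integrable for every $j$, and hence finite $\pi$-almost everywhere. For $x\in E_\pi$ the sequence $\norm{Q_n\delta_x}$ is decreasing by \eqref{eq:prob}. Thus it is $o(w_n)$ for $\pi$-almost all $x$, and \eqref{eq:Delta} applies.
\end{proof}

\begin{cor}
Let $\cT$, $\pi$ and $K$ be as in the first two sentences of Theorem \ref{thm:exact}, and let $0<\beta<1$ and $c>0$. If $(A_t\delta_x)(K)-\pi(K)\sim ct^{-\beta}$ for all $x$ in a set of positive $\pi$-measure, then
\[ \norm{T(t)\delta_x-\pi}\sim\frac{2(1-\beta)c}{\pi(K)}\,t^{-\beta}\qquad\text{for $\pi$-almost all }x. \]
\end{cor}
\begin{proof}
Theorem \ref{thm:exact} applies with $w(t)=(1+t)^{-\beta}$. Choose a point $x$ at which both the assumption and \eqref{eq:exact} with $L=K$ hold. Averaging gives $\pi(K)\int_0^tr\sim ct^{1-\beta}$. By the monotone density theorem \cite[Thm 1.7.2]{bgt}, $\pi(K)r(t)\sim(1-\beta)ct^{-\beta}$. The claim now follows from \eqref{eq:exact}.
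\end{proof}

\section{Sharpness of the assumptions}
\label{sec:examples}

All semigroups in this section are Markovian, stochastically continuous, stable and strong Feller at every positive time. First we show that neither the finite type of $\mu$ nor the assumption on the Dirac measures can be dropped in Theorem \ref{thm:main}.

\begin{example}
Let $w$ be admissible. Let $\Omega=\N\times\mathds T$ be a disjoint union of unit circles, and let $\lambda_n$ be the uniform distribution on the $n$-th circle. On this circle, let $S_n$ be the semigroup of Brownian motion with drift that multiplies the $k$-th Fourier coefficient by $\exp((-k^2/n+ik\omega_n)t)$. For $\theta\geq0$ and a probability measure $\rho$ on the $n$-th circle, Parseval's identity gives
\[ \Big\lVert\int_t^{2t}e^{-\theta s}(S_n(s)\rho-\lambda_n)\dx s\Big\rVert
\leq\Big(\sum_{k\neq0}\frac{4e^{-2t/n}}{k^2\omega_n^2}\Big)^{1/2}\leq\frac{4e^{-t/n}}{\omega_n}. \]
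Admissible rates decay more slowly than every exponential. So we can choose $\omega_n>0$ such that the right-hand side is at most $\int_t^{2t}w$ for all $t\geq1$. Let $c_n>0$ with $\sum c_n=1$, let $x_n$ be a point of the $n$-th circle, and put $\mu\coloneqq\sum c_n\delta_{x_n}$ and $\pi\coloneqq\sum c_n\lambda_n$.

(a) Let $\cT$ be the direct sum of the $S_n$. Then every measure has weak mean rate $w$, and $P\mu=\pi$. The first Fourier coefficients show that
\[ \norm{T(t)\mu-P\mu}\geq\sum_nc_ne^{-t/n}\geq e^{-1}\sum_{n\geq t}c_n. \]
For suitable $(c_n)$, this tends to zero as slowly as we wish.

(b) Now let the process also jump from the $n$-th circle at rate $1/n$, to a point whose law is proportional to $\sum_k(c_k/k)\lambda_k$. The index of the circle is an irreducible Markov chain with stationary law $(c_n)$, and after the first jump the angle is uniformly distributed. So every initial distribution converges to $\pi$, and $\dim\fix(\cT)=1$. The evolution from the first jump on does not depend on the initial angle. Hence
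\[ T(t)\mu-\pi=T(t)(\mu-\pi)=\sum_nc_ne^{-t/n}\big(S_n(t)\delta_{x_n}-\lambda_n\big). \]
Again $\mu$ has weak mean rate $w$, while $\norm{T(t)\mu-\pi}\geq e^{-2}\sum_{n\geq t}c_n$.
\end{example}

Finally, we show that Corollary \ref{cor:main}, and with it Theorem \ref{thm:main}, fails for every exponential rate, even on a countable state space. By rescaling time, it suffices to treat $w(t)=e^{-7t/24}$.

\begin{example}
Let $S$ be the semigroup of the linear death process on $\N=\{1,2,\dots\}$. Each individual survives until time $t$ independently with probability $e^{-t}$, and the process is killed at extinction. For $y\in\R$, let $\Pi_y$ be the restriction to $\N$ of the Poisson law with mean $e^y$. Then $\norm{\Pi_y}\leq\min\{1,e^y\}$ and $S(t)\Pi_y=\Pi_{y-t}$. We write
\[ [\phi]\coloneqq\int_\R\phi(y)\,\Pi_y\dx y,\qquad\text{so that}\qquad S(t)[\phi]=[\phi(\cdot+t)]. \]
Let $\pi$ be the probability measure proportional to $[e^{-y/24}]$. Since $S(t)\pi=e^{-t/24}\pi$, the formula
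\[ T(t)\eta\coloneqq S(t)\eta+\big(\eta(\N)-(S(t)\eta)(\N)\big)\pi \]
defines a Markovian semigroup on $\N$. With $J\eta\coloneqq\eta-\eta(\N)\pi$ we have $T(t)\eta-\eta(\N)\pi=JS(t)\eta$. In particular, $\norm{T(t)\delta_n-\pi}\leq2ne^{-t}$ for $n\in\N$.

Put $\phi(y)\coloneqq e^{-y/6}\sin(e^{y/8})$. Then $\abs{\phi+\phi'}\leq\frac{23}{24}e^{-y/24}$. So $\rho\coloneqq c\,[e^{-y/24}+\phi+\phi']$ is a probability measure for some $c>0$. We add an isolated state $\star$, which the process leaves at rate $1$ for a point with law $\rho$. The resulting semigroup is stable, with fixed space $\R\pi$. Since $JS(t)\pi=0$ and
\[ \int_0^te^{-s}(\phi+\phi')(y+t-s)\dx s=\phi(y+t)-e^{-t}\phi(y), \]
we obtain
\begin{equation}\label{eq:star}
T(t)\delta_\star-\pi=c\,J[\phi(\cdot+t)]+O(e^{-t}).
\end{equation}

The function
\[ \Phi(y)\coloneqq\int_y^\infty\phi=8\int_{e^{y/8}}^\infty z^{-7/3}\sin z\dx z \]
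satisfies $\abs{\Phi(y)}\leq16e^{-7y/24}$ on $\R$. Hence
\[ \int_t^{2t}[\phi(\cdot+s)]\dx s=[\Phi(\cdot+t)-\Phi(\cdot+2t)]=O(e^{-7t/24}) \]
in norm. Thus every Dirac measure has weak mean rate $w$. Moreover, integration by parts gives
\begin{equation}\label{eq:mass}
[\phi(\cdot+t)](\N)=\int_\R\Phi(y+t)\,e^y\exp(-e^y)\dx y=O(e^{-7t/24}).
\end{equation}

To estimate the norm of $[\phi(\cdot+t)]$ from below, let
\[ \psi(z)\coloneqq\sin(z^{1/8})\min\{1,ze^{-3t/2}\}\qquad\text{and}\qquad f(n)\coloneqq\psi(e^tn). \]
Then $\psi(0)=0$, $\abs\psi\leq1$, and $\psi$ has Lipschitz constant at most $2e^{-21t/16}$. If $Z$ is Poisson distributed with mean $e^{y-t}$, then $e^tZ$ has mean $e^y$ and variance $e^{y+t}$. Therefore
\[ \abs{\applied{\Pi_{y-t}}f-\psi(e^y)}\leq2\min\big\{1,e^{(y-13t/8)/2}\big\}. \]
We multiply by $\phi(y)$ and integrate. Since $\phi(y)\psi(e^y)\geq0$, this gives
\[ \norm{[\phi(\cdot+t)]}\geq\int_{3t/2}^\infty e^{-y/6}\sin^2(e^{y/8})\dx y-Ce^{-13t/48}=(3+o(1))\,e^{-t/4}. \]
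Together with \eqref{eq:star} and \eqref{eq:mass}, we obtain $\norm{T(t)\delta_\star-\pi}\geq ce^{-t/4}$ for large $t$. This is not $O(e^{-7t/24})$.
\end{example}

\end{document}
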